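\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title[Global $tt^{*}$-geometry on quantum cohomology]{Global $tt^{*}$-geometry on the quantum cohomology of Fano manifolds with Laurent mirrors}
\author{Claude}
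\date{Autonomous unpublished manuscript}

\maketitle

{\bf Abstract:} Quantum cohomology is expected to carry a positive definite $tt^{*}$-metric over the whole K\"ahler moduli space of a Fano manifold. We prove this when the quantum period is the period of a Laurent polynomial and the quantum ring is generated by divisors. No non-degeneracy of the polynomial and no semisimplicity are assumed. The equality of the two periods is shown to force an isomorphism between the quantum connection and the Brieskorn lattice of a pure Hodge module.

The result applies to every smooth Fano threefold. It supplies positive definite $tt^{*}$-structures on the corresponding big phase spaces.

\tableofcontents

\section{Introduction}

Let $X$ be a Fano manifold and $H=H^{\rm ev}(X;\C)$. The small quantum product is a family of algebra structures on $H$, parametrized by the K\"ahler moduli space
\[
B=H^{2}(X;\C)/2\pi i\,H^{2}(X;\Z)\cong(\C^{*})^{b_2(X)} .
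\]
Quantum multiplication by divisors is a Higgs field $C$ on $B$. Cecotti and Vafa \cite{CV91} predicted a positive definite Hermitian metric $h$ on $H\times B$ whose Chern connection $D$ satisfies the $tt^{*}$-equations
\begin{equation}\label{tt}
\partial^{D}C=0,\qquad\qquad R^{D}+[C,C^{\dagger}]=0 .
\end{equation}
The metric should come from a real structure on the solutions of the quantum differential equation. David and Strachan \cite{DS} showed that any solution of (\ref{tt}) on the small phase space lifts to the big phase space. They singled out the existence of the solution to be lifted as the hard part of the theory.

This paper proves existence for a large class of Fano manifolds. The only input from mirror symmetry is the equality of two power series: the quantum period of $X$ and the constant term series of a Laurent polynomial $f$. We then call $f$ a Laurent mirror (Definition \ref{def-mirror}). Our main result is the following.

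\begin{thm}\label{main}
Let $X$ be a Fano manifold of dimension $n\geq 2$ with a Laurent mirror $f$. Suppose that the small quantum ring $H$ is generated by $H^{2}(X;\C)$ at some point of $B$.

i) The quantum connection is irreducible. Over a dense Zariski open subset of $B$ it is isomorphic, with its lattice and its pairing, to the Brieskorn lattice of a pure Hodge module attached to the pencil $\{f=\mathrm{const}\}$. There it has a rational structure compatible with its Stokes filtration.

ii) The resulting real structure is pure and polarized at every point of $B$. In particular, it defines a positive definite solution of (\ref{tt}) on the whole of $B$.
\end{thm}

\noindent Together with known results on Laurent mirrors this gives:

\begin{thm}\label{threefolds}
The conclusions of Theorem \ref{main} hold for

i) every smooth Fano threefold;

ii) every Fano manifold of dimension at least two which has a $\Q$-Gorenstein degeneration to a toric Fano variety, has torsion-free $H_{2}(X;\Z)$, and has quantum ring generated by divisors at some point of $B$.
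\end{thm}

\noindent The consequence for the big phase space is Corollary \ref{big}.

\subsection{Background}

The $tt^{*}$-equations were interpreted through isomonodromy by Dubrovin \cite{Dub} and through Hodge theory by Hertling \cite{Her}. In Hertling's language the problem is to make the quantum connection into a pure and polarized TERP structure. Katzarkov, Kontsevich and Pantev \cite{KKP} conjectured a rational refinement, a non-commutative Hodge structure. They and Iritani \cite{Iri-int} proposed that the rational structure is given by the Gamma class.

Near the large radius limit, purity and positivity were studied in general by Iritani \cite{Iri-tt}; see also \cite{HS07}. Global results have rested on a detailed knowledge of the mirror. For projective spaces the equations are of Toda type \cite{GIL}. Sabbah \cite{Sab08} proved positivity for convenient non-degenerate Laurent polynomials. This covers toric Fano manifolds, by the mirror isomorphisms of Iritani \cite{Iri-int} and Reichelt--Sevenheck \cite{RS15}. Nef complete intersections in toric manifolds were treated by Mochizuki \cite{Moc} and Reichelt--Sevenheck \cite{RS20}, using hypergeometric systems. Closely related identifications of the quantum connection are due to Golyshev \cite{Gol}, for threefolds of Picard rank one, and to Lam and Templier \cite{LT}, for minuscule flag varieties.

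A much weaker form of mirror symmetry, the equality of periods, is known far more widely \cite{CCGGK,CCGK,Ton}. The Laurent polynomials which occur are typically degenerate with respect to their Newton polytopes. They may have non-isolated critical points, or critical points at infinity, and their twisted de Rham cohomology need not have the rank of $H$. So Sabbah's theorem on Laurent polynomials does not apply to them. Also, one common solution says nothing a priori about lattices or pairings, and positivity depends on these.

We recover the missing information from two facts. On the mirror side, the volume form of the torus lies in a single irreducible variation of Hodge structure, which is defined over $\Q$. This is analogous to the irreducibility of the transcendental part of a K3 surface. On the quantum side, a flat endomorphism which preserves the lattice is a scalar. The argument may be summarized as follows:
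\[
\left\{\begin{array}{c}\text{equality of}\\ \text{periods}\end{array}\right\}
\Longrightarrow
\left\{\begin{array}{c}\text{morphism of}\\ \text{lattices}\end{array}\right\}
\Longrightarrow
\left\{\begin{array}{c}\text{isometry of}\\ \text{lattices}\end{array}\right\}
\Longrightarrow
\left\{\begin{array}{c}\text{global}\\ tt^{*}\text{-metric}\end{array}\right\}.
\]
Generating the quantum lattice from the unit is a familiar step in the toric case \cite{Iri-int,RS15}. Positivity itself comes from Sabbah's theorem on Fourier--Laplace transforms of Hodge modules.

\subsection{Structure of Paper}

Section \ref{prelim} fixes conventions and states Sabbah's theorem. In Section \ref{laurent} we attach an irreducible pure polarized TERP structure to any family of Laurent polynomials whose Newton polytope contains the origin in its interior. Section \ref{comparison} identifies it with the quantum connection over a Zariski open set. In Section \ref{extension} we show that positivity extends across the complement, which completes the proof of Theorem \ref{main}. Section \ref{applications} contains the proof of Theorem \ref{threefolds} and the passage to the big phase space. Section \ref{discussion} compares our rational structure with the Gamma structure and lists what remains open.

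\section{Preliminary material}\label{prelim}

Only even cohomology is considered. We write $\TT=(\C^{*})^{n}$, with coordinates $x_{1},\dots,x_{n}$, and $\CT$ for the constant term in these variables.

\subsection{The quantum connection}

A class $\beta\in H_{2}(X;\Z)$ defines a character $q^{\beta}$ of $B$. A class $p\in H^{2}(X;\C)$ defines a vector field $\partial_{p}$, with $\partial_{p}q^{\beta}=(p\cdot\beta)q^{\beta}$. Let $\delta$ act on $H^{2j}$ as multiplication by $j$, and let $c_{1}=c_{1}(X)$. Since $X$ is Fano, the small quantum product $*$ is polynomial in the $q^{\beta}$. The coefficient of $q^{\beta}$ in $p\,*$ raises $\delta$ by $1-c_{1}\cdot\beta$.

The \emph{quantum lattice} is $\cQ=H\otimes\cO(B)[z]$, where $\cO(B)$ denotes regular functions. It has a flat connection and a flat pairing
\begin{equation}\label{qconn}
\begin{gathered}
\nabla_{p}=\partial_{p}+z^{-1}p\,*,\qquad
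\nabla_{z\partial_{z}}=z\partial_{z}-z^{-1}c_{1}*{}+\delta,\\
P(a,b)=z^{n}\int_{X}a(q,z)\cup b(q,-z).
\end{gathered}
\end{equation}
For $a\in H$ put
\[
\Pi(a)=\int_{X}a\cup[\pt]+\sum_{\beta\neq0}\sum_{k\geq0}\langle a,\psi^{k}\pt\rangle_{0,2,\beta}\,q^{\beta}z^{-k-1}.
\]
This is one component of Givental's fundamental solution (see \cite[Chapter 10]{CK}). By the divisor equation, the topological recursion relation and homogeneity, its linear extension
\[
\Pi:\cQ[z^{-1}]\longrightarrow\cO(B)((z^{-1}))
\]
intertwines $\nabla$ with ordinary differentiation in $q$ and $z$. The \emph{quantum period} is
\[
G_{X}=\Pi(1)=1+\sum_{c_{1}\cdot\beta\geq2}\langle\psi^{c_{1}\cdot\beta-2}\pt\rangle_{0,1,\beta}\,q^{\beta}z^{-c_{1}\cdot\beta}.
\]

\begin{defn}\label{def-mirror}
A \underline{Laurent mirror} of $X$ is an element $f\in\cO(B)[x_{1}^{\pm1},\dots,x_{n}^{\pm1}]$, with $n=\dim X$, such that the origin is an interior point of the Newton polytope of $f$ and
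\[
\CT\big(e^{f/z}\big)=G_{X}.
\]
\end{defn}

\noindent This is the period condition of \cite{CCGGK}, with the Novikov variables retained. The specialization of $f$ at $q\in B$ is denoted $f_{q}$.

\subsection{TERP structures and $tt^{*}$-geometry}

We follow \cite{Her,HS07}.

\begin{defn}
A \underline{variation of TERP structures} of weight $n$ on a complex manifold $B$ is a holomorphic bundle $\cK$ on $B\times\C$ with the following data:

i) a flat connection $\nabla$ on $B\times\C^{*}$, such that $z^{2}\nabla_{\partial_{z}}$ and $z\nabla_{\xi}$ preserve $\cK$ for all vector fields $\xi$ on $B$;

ii) a flat real form $\cK_{\R}$ on $B\times\C^{*}$;

iii) a flat $(-1)^{n}$-symmetric pairing $P:\cK_{(b,z)}\times\cK_{(b,-z)}\to\C$, with values in $i^{n}\R$ on $\cK_{\R}$, such that $z^{-n}P$ extends to a non-degenerate pairing over $z=0$.
\end{defn}

For $a\in\cK_{(b,z)}$ let $\kappa(a)\in\cK_{(b,1/\bar z)}$ be the parallel transport of $\overline{z^{-n}a}$ along the ray through $z$. This defines an antilinear involution $\kappa$ on holomorphic sections over $\{b\}\times\C^{*}$. The structure is \emph{pure and polarized} at $b$ if $\cK|_{\{b\}\times\C}$ has a holomorphic frame $\sigma_{1},\dots,\sigma_{r}$ with
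\begin{equation}\label{frame}
\kappa\sigma_{i}=\sigma_{i},\qquad z^{-n}P(\sigma_{i},\sigma_{j})=\delta_{ij}.
\end{equation}
This is an open condition on $b$. The frame is unique up to $O(r,\R)$, and locally it can be chosen smoothly in $b$. Declaring it orthonormal defines a Hermitian metric $h$ on each fibre $\cK_{(b,z)}$. By \cite[Theorem 2.19]{Her}, in such frames the connection along $B$ reads
\begin{equation}\label{lax}
\nabla=D+z^{-1}C+zC^{\dagger}.
\end{equation}
Here $D$ is the Chern connection of $h$ on $\cK|_{z=0}$, and $C=z\nabla|_{z=0}$. Flatness of (\ref{lax}) gives (\ref{tt}).

\subsection{The Fourier--Laplace transform}

Let $B$ be a smooth irreducible affine variety, and let $\lambda$ be a coordinate on $\A^{1}$. Let $\cW$ be a polarized $\Q$-variation of Hodge structure of weight $n-1$, with $F^{n}=0$, on a dense Zariski open subset of $B\times\A^{1}$. Let $(\cN,F^{\bullet})$ be the filtered $\mathcal D$-module underlying its minimal extension as a Hodge module \cite{Sai}. We index $F^{\bullet}$ so that it restricts to the Hodge filtration of $\cW$. Put
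\[
\cG=\cN[\partial_{\lambda}^{-1}],\qquad z=\partial_{\lambda}^{-1},\qquad z^{2}\nabla_{\partial_{z}}=\lambda .
\]
The \emph{Brieskorn lattice} is
\[
\cK=\sum_{j\geq0}z^{j}\,\mathrm{im}\big(F^{n-1-j}\cN\to\cG\big).
\]

\begin{thm}[Sabbah]\label{sabbah}
After shrinking $B$, the lattice $\cK$ is an algebraic vector bundle on $B\times\A^{1}_{z}$, with $\cK[z^{-1}]=\cG$. The Laplace transforms of the rational structure and of the polarization of $\cW$ make $\cK$ a variation of pure and polarized TERP structures of weight $n$. The pairing is polynomial in $z$, and the Stokes filtration at $z=0$ is defined over $\Q$.
\end{thm}

When $B$ is a point this is \cite[Corollary 3.15]{Sab08} together with \cite[Section 5]{Sab11}. In general one shrinks $B$ until the singular locus of $\cW$ is finite \'etale over $B$ and $\cN$ is non-characteristic for the lines $\{b\}\times\A^{1}$. The construction then commutes with restriction to these lines. The rational structure and the pairing are defined topologically, so they are flat along $B$. The theorem is used in families in \cite{RS20}.

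Conventions for $\cK$ differ in the literature by a power of $z$. Ours is the one of singularity theory, in which holomorphic $n$-forms pair to order $z^{n}$. For example, when $n=1$ the generator $\lambda^{-1/2}$ of $F^{0}\cN$ has Laplace transform proportional to $z^{1/2}$.

\section{The Hodge structure of a Laurent polynomial}\label{laurent}

\begin{thm}\label{B-side}
Let $B$ be a smooth irreducible affine variety and let $n\geq2$. Let $f\in\cO(B)[x_{1}^{\pm1},\dots,x_{n}^{\pm1}]$ have the origin in the interior of its Newton polytope. Then over a dense affine open set $B^{\circ}\subset B$ there is a Brieskorn lattice $\cK$, as in Theorem \ref{sabbah}, with the following properties:

i) $\cG=\cK[z^{-1}]$ is a simple $\mathcal D$-module on $B^{\circ}\times\C^{*}$;

ii) there are a section $\omega\in\cK$ and an injective $\mathcal D$-linear map $\Pi_{f}:\cG\to\cO(B^{\circ})((z^{-1}))$ with $\Pi_{f}(\omega)=\CT(e^{f/z})$.
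\end{thm}

The proof occupies this section. Lemma \ref{poles} shows that the volume form of $\TT$ defines a section of a variation of Hodge structure. Lemma \ref{single} shows that this section lies in one irreducible summand, and Lemma \ref{rational} that the summand is rational.

By resolution of singularities, $B\times\TT$ is a dense open subset of a smooth variety $\bar Z$, projective over $B$, such that the boundary has simple normal crossings and $-f$ extends to a morphism $\lambda:\bar Z\to\PP^{1}$. Choose $B^{\circ}$ so that $\bar Z$ and all its boundary strata are smooth over $B^{\circ}$, and so that the Newton polytope of $f_{q}$ is constant on $B^{\circ}$. From now on we work over $B^{\circ}$, shrinking it when necessary. Put
\[
Y=\lambda^{-1}(\infty)_{\rm red},\qquad Z=\bar Z\setminus Y,\qquad
\Omega=\frac{dx_{1}}{x_{1}}\wedge\dots\wedge\frac{dx_{n}}{x_{n}} .
\]
The morphism $\pi=(q,\lambda):Z\to B^{\circ}\times\A^{1}$ is projective.

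\begin{lem}\label{poles}
For $q\in B^{\circ}$ the form $\Omega$ is regular on $Z_{q}$ and has at most logarithmic poles along $Y_{q}$. Consequently, for every $\varepsilon>0$,
\begin{equation}\label{finite}
\int_{\TT}(1+|f_{q}|)^{-\varepsilon}\,|\Omega|^{2}<\infty .
\end{equation}
\end{lem}

\begin{proof}
The form $\Omega$ is a product of logarithmic differentials of units on $\TT$, so its poles on $\bar Z_{q}$ are logarithmic. Suppose it has a pole along a boundary component $E$. After a monomial change of coordinates we have $\mathrm{ord}_{E}\,x_{1}=k\geq0$ and $\mathrm{ord}_{E}\,x_{i}=0$ for $i>1$. The residue of $\Omega$ is then
\[
k\;d\log x_{2}\wedge\dots\wedge d\log x_{n}\big|_{E}.
\]
It is non-zero, so $k>0$ and $x_{2},\dots,x_{n}$ are algebraically independent on $E$. Write $f_{q}=\sum_{j}x_{1}^{j}g_{j}(x_{2},\dots,x_{n})$. Each non-zero $g_{j}$ has order zero along $E$. Hence
\[
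\mathrm{ord}_{E}f_{q}=k\min\{j:g_{j}\neq0\}.
\]
This is negative, because the origin is interior to the Newton polytope. Thus $E\subset Y_{q}$.

Near a point of $Y_{q}=\{t_{1}\cdots t_{l}=0\}$, the function $1/f_{q}$ is a unit times a product of positive powers of $t_{1},\dots,t_{l}$. So the integral (\ref{finite}) converges locally on the compact manifold $\bar Z_{q}$.
\end{proof}

Let $S\subset B^{\circ}\times\A^{1}$ be a dense Zariski open set over which $\pi$ is smooth, and assume that each $S_{q}=S\cap(\{q\}\times\A^{1})$ is non-empty. Let $\cV$ be the primitive part of $R^{n-1}\pi_{*}\Q$ on $S$. It is a polarized variation of Hodge structure of weight $n-1$. By Lemma \ref{poles}, $s=\Omega/d\lambda$ is a holomorphic $(n-1)$-form on each fibre, so it is a non-zero algebraic section of $F^{n-1}\cV$.

Let $u$ be a holomorphic section of $F^{n-1}\cV$ over $S_{q}$ and let $\varphi\geq0$ be a function of $\lambda$. Up to a fixed positive constant, Fubini's theorem gives
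\begin{equation}\label{fubini}
\int_{\pi^{-1}(S_{q})}\varphi(\lambda)\,|u\wedge d\lambda|^{2}=\int_{S_{q}}\varphi\,\|u\|^{2}\,dA ,
\end{equation}
where $\|\cdot\|$ is the Hodge norm and $dA$ is Lebesgue measure.

By Deligne's semisimplicity theorem \cite{Del}, $\cV_{\C}$ is an orthogonal direct sum of complex subvariations of Hodge structure, each irreducible as a local system on $S$. Fix such a decomposition.

\begin{lem}\label{single}
The section $s$ lies in one of the summands.
\end{lem}

\begin{proof}
Let $e$ be the projector onto a summand. It is flat, preserves $F^{n-1}$ and does not increase the Hodge norm. Fix $q$. On $\TT\cap\pi^{-1}(S_{q})$ we can write $(es)\wedge d\lambda=g\cdot s\wedge d\lambda$, with $g$ holomorphic. By (\ref{fubini}) and (\ref{finite}),
\[
\int_{\TT}|g|^{2}(1+|f_{q}|)^{-\varepsilon}|\Omega|^{2}\leq\int_{\TT}(1+|f_{q}|)^{-\varepsilon}|\Omega|^{2}<\infty
\qquad\text{for all }\varepsilon>0 .
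\]
Thus $g$ is locally square integrable, and it extends holomorphically to $\TT$. Expand $g=\sum_{m}g_{m}x^{m}$ and put $y=(\log|x_{1}|,\dots,\log|x_{n}|)$. There is a constant $K$ with
\begin{equation}\label{growth}
1+|f_{q}|\leq Ke^{K|y|}.
\end{equation}
Parseval's identity on the compact tori $\{y=\mathrm{const}\}$ gives
\[
|g_{m}|^{2}\int_{\R^{n}}e^{2\langle m,y\rangle-\varepsilon K|y|}\,dy<\infty .
\]
For $m\neq0$ the integral diverges once $\varepsilon$ is small. So $g$ is constant, and $es=gs$ on $S_{q}$. Since $e^{2}=e$, this constant is $0$ or $1$. It depends continuously on $q$, so either $es=0$ or $es=s$ on all of $S$.
\end{proof}

Let $\cW$ be the summand containing $s$.

\begin{lem}\label{rational}
The local system $\cW$ is defined over $\Q$. It is therefore an absolutely irreducible polarized $\Q$-subvariation of $\cV$.
\end{lem}

\begin{proof}
Fix $q$ and consider the monodromy around $\lambda=\infty$ in $S_{q}$. Its Jordan blocks on $\cV$ have size at most $n$. Call a block \emph{maximal} if it has size $n$ and eigenvalue $1$.

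We first show that $\cW$ has a maximal block. The section $s$ is meromorphic at infinity. By Schmid's norm estimates \cite{Sch},
\[
\|s\|^{2}\asymp|\lambda|^{-2\alpha}(\log|\lambda|)^{w}\qquad(\lambda\to\infty),
\]
where $\alpha\in\Q$, $w\in\Z$, and the monodromy of $\cW$ has a Jordan block of size at least $|w|+1$ with eigenvalue $e^{\pm2\pi i\alpha}$. By (\ref{finite}) and (\ref{fubini}) we have $\alpha\geq1$. On the other hand, by (\ref{growth}), the set $\{|f_{q}|\leq R\}$ contains $\{|y|\leq K^{-1}\log(R/K)\}$. Hence, for large $R$ and some $c>0$,
\[
\int_{|\lambda|\leq R}\|s\|^{2}\,dA\geq c\,(\log R)^{n}.
\]
This forces $\alpha=1$ and $w\geq n-1$, so $\cW$ has a maximal block.

Next we show that $\cV$ has at most one. In the limit mixed Hodge structure on $H^{n-1}$ of the fibre, each maximal block contains an invariant vector of weight zero. By the local invariant cycle theorem \cite{BBD,Sai}, the mixed Hodge structure $H^{n-1}(Y_{q})$ maps onto the invariants. So the number of maximal blocks is at most the dimension of
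\[
W_{0}H^{n-1}(Y_{q})=H^{n-1}(\Delta_{Y}),
\]
where $\Delta_{Y}$ is the dual complex of $Y_{q}$. This is a subcomplex of the dual complex $\Delta$ of $\bar Z_{q}\setminus\TT$. Since $\dim\Delta\leq n-1$, the restriction $H^{n-1}(\Delta)\to H^{n-1}(\Delta_{Y})$ is onto. Finally, as $n\geq2$,
\[
H^{n-1}(\Delta)=W_{0}H^{n}_{c}(\TT)=\Q .
\]

It follows that $\cW$ is the only irreducible local subsystem of $\cV_{\C}$ with a maximal block. It is therefore stable under $\mathrm{Aut}(\C)$, and so is defined over $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B-side}]
Let $\cN$ be the minimal extension of $\cW$ to $B^{\circ}\times\A^{1}$, and let $\cK\subset\cG$ be its Brieskorn lattice. By Saito's theory \cite{Sai}, $\cN$ is a filtered direct summand of $\mathcal H^{0}\pi_{+}\cO_{Z}$. The smallest step $F^{n-1}$ of the Hodge filtration of the latter is the direct image of the sheaf of relative $n$-forms of $Z\to B^{\circ}$. This sheaf is torsion-free, and $\Omega$ is a section of it. Over $S$ this section is $\pm s$, which lies in $\cW$. Its components in the complementary summands are torsion, hence zero. Thus $\Omega\in F^{n-1}\cN$, and its image $\omega\in\cG$ belongs to $\cK$.

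Restriction to $B^{\circ}\times\TT$ maps $\mathcal H^{0}\pi_{+}\cO_{Z}$ to the Gauss--Manin module
\[
\Omega^{n}_{\TT}[\partial_{\lambda}]\big/(d+\partial_{\lambda}\,df\wedge)\,\Omega^{n-1}_{\TT}[\partial_{\lambda}],
\]
where forms have coefficients in $\cO(B^{\circ})$. On this module the rule
\[
g\,\Omega\,\partial_{\lambda}^{k}\longmapsto z^{-k}\CT\big(g\,e^{f/z}\big)
\]
is well defined, because $\CT\circ\,x_{i}\partial_{x_{i}}=0$. It commutes with differentiation along $B^{\circ}$, and it takes $\partial_{\lambda}$ to $z^{-1}$ and $\lambda$ to $z^{2}\partial_{z}$. We obtain a $\mathcal D$-linear map $\Pi_{f}:\cG\to\cO(B^{\circ})((z^{-1}))$ with $\Pi_{f}(\omega)=\CT(e^{f/z})\neq0$.

The module $\cN$ is simple, being the minimal extension of an irreducible local system. Its Fourier transform is simple too. The localization $\cG$ is non-zero, so it is also simple. Hence $\Pi_{f}$ is injective.
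\end{proof}

\section{The comparison with the quantum connection}\label{comparison}

Let $X$ and $f$ be as in Theorem \ref{main}, and let $\cK$ be given by Theorem \ref{B-side}. Denote its pairing by $P_{f}$. Generation by divisors is a Zariski open condition, so we may assume that it holds at every point of $B^{\circ}$. In this section $\cQ$ denotes the restriction of the quantum lattice to $B^{\circ}$.

\begin{thm}\label{iso}
There is an isomorphism $\Theta:\cQ\to\cK$ which commutes with the connections, takes $1$ to a constant multiple of $\omega$, and satisfies $P_{f}(\Theta a,\Theta b)=P(a,b)$.
\end{thm}

We need two lemmas on the quantum lattice.

\begin{lem}\label{generation}
The sections $(z\nabla_{p_{1}})\cdots(z\nabla_{p_{k}})1$, with $k\geq0$ and $p_{i}\in H^{2}(X;\C)$, generate $\cQ$ over $\cO(B^{\circ})[z]$.
\end{lem}

\begin{proof}
Let $\cQ'$ be the submodule which they generate. Modulo $z$ these sections are the products $p_{1}*\dots*p_{k}$. So $\cQ/\cQ'$ vanishes near $z=0$, by Nakayama's lemma.

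The operator $\nabla_{z\partial_{z}}+\nabla_{c_{1}}=z\partial_{z}+\partial_{c_{1}}+\delta$ multiplies the section above by $k$. Hence on $B^{\circ}\times\C^{*}$ the submodule $\cQ'$ is stable under the whole connection. There $\cQ/\cQ'$ is a coherent sheaf with a connection, so it is locally free. It is generically zero, so it is zero.
\end{proof}

\begin{lem}\label{rigid}
Let $\Phi(q,z)\in\mathrm{End}(H)$ be holomorphic in $q\in B^{\circ}$ and polynomial in $z$. If $\Phi$ commutes with $\nabla$, then it is a constant scalar.
\end{lem}

\begin{proof}
Fix $q$ and write $c_{1}*=\sum_{j\geq0}U_{j}$, where $U_{j}$ raises $\delta$ by $1-j$. Since $X$ is Fano, $U_{0}$ is the cup product with $c_{1}$, which is nilpotent. We have
\[
z^{\delta}\,\nabla_{z\partial_{z}}\,z^{-\delta}=z\partial_{z}-\sum_{j\geq0}U_{j}z^{-j}.
\]
So the Laurent polynomial $\Psi=z^{\delta}\Phi z^{-\delta}$ satisfies
\[
z\partial_{z}\Psi=\Big[\sum_{j\geq0}U_{j}z^{-j},\Psi\Big].
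\]
If $\Psi\neq0$ and $\Psi_{m}z^{m}$ is its term of highest degree, then $m\Psi_{m}=[U_{0},\Psi_{m}]$. As $\mathrm{ad}\,U_{0}$ is nilpotent, $m=0$. Thus $\Psi$ is a polynomial in $z^{-1}$.

It follows that the $H^{2j}$-component of $\Phi(1)=z^{-\delta}\Psi(1)$ lies in $z^{-j}\C[z^{-1}]$. It is also polynomial in $z$. So it vanishes for $j>0$, and $\Phi(1)=c(q)\cdot1$. The characteristic polynomial of a flat endomorphism is constant, so its eigenvalue $c(q)$ is constant. Now $\Phi-c$ commutes with $\nabla$ and kills $1$. It vanishes by Lemma \ref{generation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
By Lemma \ref{generation}, the image of $\Pi$ on $\cQ[z^{-1}]$ is the $\mathcal D$-module generated by $G_{X}$. Since $\cG$ is simple, the image of $\Pi_{f}$ is the $\mathcal D$-module generated by $\CT(e^{f/z})$. These two series are equal. As $\Pi_{f}$ is injective, we obtain a surjective map, compatible with the connections,
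\[
\Theta=\Pi_{f}^{-1}\circ\Pi:\cQ[z^{-1}]\longrightarrow\cG,\qquad\Theta(1)=\omega .
\]
The lattice $\cK$ contains $\omega$ and is stable under the operators $z\nabla_{p}$. So Lemma \ref{generation} gives $\Theta(\cQ)\subset\cK$.

Both pairings have weight $n$: the pairing $z^{-n}P_{f}$ is polynomial in $z$ on $\cK$, and $z^{-n}P$ is unimodular on $\cQ$. Therefore
\[
P_{f}(\Theta a,\Theta b)=P(a,\Phi b)
\]
for a unique endomorphism $\Phi$ of $\cQ$, holomorphic in $q$ and polynomial in $z$. Both pairings are flat, so $\Phi$ commutes with $\nabla$. By Lemma \ref{rigid}, $\Phi$ is a constant $c$. It is non-zero, because $\Theta$ maps onto $\cG$ and $P_{f}$ is non-degenerate. Replacing $\Theta$ by $c^{-1/2}\Theta$, we may assume that $\Theta$ preserves the pairings.

Since $z^{-n}P$ is non-degenerate at every point, $\Theta$ is injective on every fibre, including the fibres over $z=0$. The two bundles have the same rank, because $\Theta$ is surjective for $z\neq0$. Hence $\Theta$ is an isomorphism.
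\end{proof}

\begin{rem}\label{ambient}{\rm
The argument applies without change if $H$ is replaced by a graded subspace which contains $1$, is stable under quantum multiplication by divisors, is generated from $1$ by these operators at some point of $B$, and is non-degenerate for the Poincar\'e pairing.}
\end{rem}

\section{Extension of the $tt^{*}$-metric}\label{extension}

So far we have positivity over $B^{\circ}$. The complement can contain important points, such as $q=1$. The next result removes the restriction. Related extension theorems for regular singular TERP structures are due to Hertling and Sevenheck \cite{HS10}.

\begin{thm}\label{removable}
Let $\cK$ be a variation of TERP structures on a connected complex manifold $B$. If it is pure and polarized outside a proper analytic subset, then it is pure and polarized everywhere.
\end{thm}

\begin{proof}
Through any point of the analytic subset there is a holomorphic disc which meets it only at that point. So we may assume that $B$ is a disc with coordinate $w$, and that $\cK$ is pure and polarized for $w\neq0$.

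\emph{Step 1: the metric is bounded for $|z|=1$.} Write $C=\phi\,dw$. The eigenvalues of $\phi$ are bounded near $w=0$, since $\phi$ is holomorphic there. Simpson's main estimate for tame harmonic bundles \cite[Theorem 1]{Sim} gives
\begin{equation}\label{simpson}
\|\phi\|_{h}\leq\frac{c}{|w|\,\big|\log|w|\big|}\qquad(0<|w|\leq\rho)
\end{equation}
for some $c>0$ and $0<\rho<1$. Fix $z$ with $|z|=1$, and let $a(w)$ be a non-zero flat section of $\cK|_{B\times\{z\}}$. It is single valued, because the connection is regular at $w=0$. From (\ref{lax}) and $D_{\bar w}\phi=0$ we compute
\[
\partial_{w}\|a\|^{2}=-2z^{-1}h(\phi a,a),\qquad
\partial_{\bar w}\partial_{w}\|a\|^{2}=2\|\phi a\|^{2}+2\|\phi^{\dagger}a\|^{2}.
\]
Since $|h(\phi a,a)|^{2}\leq\|\phi a\|\,\|\phi^{\dagger}a\|\,\|a\|^{2}$, the function $\log\|a\|$ is subharmonic on the punctured disc. The first formula and (\ref{simpson}) show that it is $O\big(\log\big|\log|w|\big|\big)$ as $w\to0$. Apply the maximum principle to $\log\|a\|+\varepsilon\log|w|$ and let $\varepsilon\to0$. This gives
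\[
\|a(w)\|\leq\max_{|w'|=\rho}\|a(w')\|\qquad(0<|w|\leq\rho).
\]
The same bound holds for the dual bundle, which $P$ identifies isometrically with $\cK|_{B\times\{-z\}}$. Hence, on the set $0<|w|\leq\rho$, $|z|=1$, the metric $h$ is uniformly equivalent to any fixed continuous metric on $\cK$.

\emph{Step 2: passage to the limit.} Choose a holomorphic frame $\mathbf e$ of $\cK$ on $B\times\C$. For $w\neq0$ write a frame satisfying (\ref{frame}) as $\mathbf e\,g_{w}$, with $g_{w}:\C\to GL_{r}(\C)$ holomorphic. By Step 1, the matrices $g_{w}$ and $g_{w}^{-1}$ are uniformly bounded on $|z|=1$. By the maximum principle they are uniformly bounded on $|z|\leq1$.

Write $\kappa\mathbf e=\mathbf e\,\Lambda(w,z)$. The matrix $\Lambda$ is continuous and invertible on $B\times\C^{*}$. The first condition in (\ref{frame}) reads
\[
g_{w}(z)=\Lambda(w,z)\,\overline{g_{w}(1/\bar z)} .
\]
So $g_{w}$ and $g_{w}^{-1}$ are uniformly bounded on every compact subset of $\C$. By Montel's theorem, along some sequence $w\to0$ the maps $g_{w}$ converge locally uniformly to a holomorphic map $g_{0}:\C\to GL_{r}(\C)$. Both conditions in (\ref{frame}) pass to the limit. Thus $\cK$ is pure and polarized at $w=0$.
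\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part i) follows from Theorems \ref{sabbah}, \ref{B-side} and \ref{iso}. Note that a connection which is irreducible on a dense Zariski open set is irreducible.

Transport the rational structure of $\cK$ to $\cQ$ by $\Theta$. The quantum connection is regular on $B\times\C^{*}$, and $\pi_{1}(B^{\circ})\to\pi_{1}(B)$ is surjective. So the rational structure extends flatly to $B\times\C^{*}$, and $P$ keeps its reality property. This makes $\cQ$ a variation of TERP structures on $B$ which is pure and polarized over $B^{\circ}$. Part ii) now follows from Theorem \ref{removable}.
\end{proof}

\section{Fano threefolds and the big phase space}\label{applications}

\subsection{Toric degenerations}

Let $L\subset X$ be a monotone Lagrangian torus. Its potential $W_{L}\in\Z[H_{2}(X,L;\Z)]$ counts holomorphic discs of Maslov index two through a general point of $L$. We use two results.

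\medskip

(a) \emph{Galkin--Mikhalkin} \cite{GM}. Suppose that $X$ is a $\Q$-Gorenstein smoothing of a toric Fano variety $X_{0}$. Then the smooth locus of $X_{0}$ embeds symplectically in $X$, and its monotone torus fibre becomes a monotone torus $L\subset X$. The image of $W_{L}$ in $\Z[H_{1}(L;\Z)]$ has as Newton polytope the convex hull of the primitive ray generators of the fan of $X_{0}$.

\medskip

(b) \emph{Tonkonog} \cite{Ton}, in the form stated in \cite[(1.5) and Theorem 4.12]{DTVW}. Suppose that $H_{2}(L;\Z)\to H_{2}(X;\Z)$ vanishes. Let $\beta\in H_{2}(X;\Z)$ with $d=c_{1}\cdot\beta\geq0$. Then the coefficient of $\beta$ in $W_{L}^{d}/d!$ is the coefficient of $\beta$ in the quantum period.

\begin{lem}\label{toric}
If $X$ has a $\Q$-Gorenstein degeneration to a toric Fano variety and $H_{2}(X;\Z)$ is torsion-free, then $X$ has a Laurent mirror.
\end{lem}

\begin{proof}
Take $L$ as in (a). A primitive ray generator $v\in H_{1}(L;\Z)$ bounds a disc in the smooth locus of $X_{0}$, centred in the open orbit of the corresponding divisor. Sweeping this disc around a circle of class $v'$ in the compact torus shows that $v\wedge v'\in H_{2}(L;\Z)$ is a boundary in $X$. The ray generators span $H_{1}(L;\Q)$. So $H_{2}(L;\Z)\to H_{2}(X;\Z)$ has torsion image, and it vanishes.

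Since $X$ is simply connected, there is an exact sequence
\[
0\to H_{2}(X;\Z)\to H_{2}(X,L;\Z)\to H_{1}(L;\Z)\to0 .
\]
A splitting turns $W_{L}$ into an element $f\in\cO(B)[x_{1}^{\pm1},\dots,x_{n}^{\pm1}]$. By (b), $\CT(e^{f/z})=G_{X}$. The Newton polytope of $f$ contains that of its specialization at $q=1$, which has the origin in its interior by (a).
\end{proof}

\noindent Theorem \ref{threefolds} ii) follows from this lemma and Theorem \ref{main}.

\subsection{Fano threefolds}

\begin{proof}[Proof of Theorem \ref{threefolds} i)]
By the hard Lefschetz theorem, the even cohomology of a threefold is generated by divisors under the cup product. Hence so is the quantum ring near the large radius limit. It remains to find a Laurent mirror. By deformation invariance it suffices to do this for one member of each of the $105$ families. Recall also that the integral homology of a Fano threefold is torsion-free.

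In $98$ families a general member has very ample anticanonical class. By \cite[Theorem 5.1]{KKPS} it has an embedded degeneration to a Gorenstein toric Fano variety, so Lemma \ref{toric} applies. Two more families are the products of $\PP^{1}$ with del Pezzo surfaces of degrees $1$ and $2$. These surfaces have $\Q$-Gorenstein toric degenerations \cite{HP}, so the lemma applies again.

For the last five families we give the mirrors explicitly, in variables $x,y,t$. Their quantum periods are obtained in \cite{CCGK} from the quantum Lefschetz theorem; the orbifold mirror theorem needed for the family 2-2 is proved in \cite{CCIT}. We keep the Novikov variables and set $z=1$, which loses nothing by homogeneity.

For the sextic double solid and the double Veronese cone the periods are
\[
e^{-120q}\sum_{m\geq0}\frac{(6m)!}{m!^{4}(3m)!}q^{m}
\qquad\text{and}\qquad
\sum_{m\geq0}\frac{(6m)!}{m!^{3}(2m)!(3m)!}q^{m}.
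\]
They are the periods of
\[
q\left(\frac{(1+x+y+t)^{6}}{xyt}-120\right)
\qquad\text{and}\qquad
x+q\,\frac{(1+y+t)^{6}}{xy^{2}t^{3}} .
\]
For the Mori--Mukai families 2-1, 2-2 and 2-3 the period is
\[
e^{-a_{1,0}q_{1}-a_{0,1}q_{2}}\sum_{l,m\geq0}a_{l,m}\,\frac{q_{1}^{l}q_{2}^{m}}{l!\,m!},
\]
with $a_{l,m}$ as in the table. The multinomial theorem gives $a_{l,m}=\CT(A_{1}^{l}A_{2}^{m})$.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c|c}
 & a_{l,m} & A_{1} & A_{2}\\ \hline
\text{2-1} & \dfrac{(l+m)!\,(6m)!}{l!\,m!^{2}(2m)!(3m)!} & 1+x & \dfrac{(1+x)(1+y+t)^{6}}{xy^{2}t^{3}}\\
\text{2-2} & \dfrac{(2l+4m)!}{l!\,m!^{2}(l+2m)!} & \dfrac{(1+x+y+t)^{2}}{x} & \dfrac{(1+x+y+t)^{4}}{yt}\\
\text{2-3} & \dfrac{(l+m)!\,(4m)!}{l!\,m!^{3}(2m)!} & 1+x & \dfrac{(1+x)(1+y+t)^{4}}{xyt^{2}}
\end{array}
\]
So $f=q_{1}(A_{1}-a_{1,0})+q_{2}(A_{2}-a_{0,1})$ has the required period. In all five cases the origin is an interior point of the Newton polytope.
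\end{proof}

\subsection{The big phase space}

\begin{cor}\label{big}
Let $X$ satisfy the hypotheses of Theorem \ref{main}, and suppose that $H$ is generated by divisors under the cup product. For example, $X$ may be any Fano threefold. Then there is a neighbourhood $M$ of $B$ in $B\times\bigoplus_{j\neq1}H^{2j}(X;\C)$ on which the big quantum product converges and carries a positive definite $tt^{*}$-metric. Its natural lift is a positive definite solution of the $tt^{*}$-equations on the big phase space, wherever the Dijkgraaf--Witten map is defined and takes values in $M$.
\end{cor}

\begin{proof}
The genus zero potential converges near the large radius limit, because $H$ is generated by divisors \cite{Iri-conv}. The flow of the Euler field takes any point of $B$ into this region, since $c_{1}$ is ample. By homogeneity the potential converges on a neighbourhood $M$ of $B$, which we may choose to retract onto $B$. The real structure extends flatly to the big quantum connection over $M$. Being pure and polarized is an open condition, so it holds on $M$ after shrinking.

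We obtain a positive definite solution $h$ of (\ref{tt}) on the tangent bundle of the Frobenius manifold $M$. By \cite[Theorem 1]{DS} its natural lift solves the $tt^{*}$-equations on the big phase space. The lifted metric is an orthogonal sum of copies of the pull-back of $h$, so it is positive definite.
\end{proof}

\section{Discussion}\label{discussion}

The rational structure in Theorem \ref{main} comes from the topology of the mirror. The conjectures of \cite{KKP,Iri-int} predict that it is spanned, up to a scalar, by the flat sections $s_{V}$ attached to the classes $\widehat\Gamma_{X}\,(2\pi i)^{\delta}\mathrm{ch}(V)$, for $V$ in topological $K$-theory. We have not proved this in general. Theorem \ref{main} does reduce it to a statement about one flat section at one point.

\begin{prop}\label{gamma}
Let $X$ be as in Corollary \ref{big}. Suppose that at some $q_{0}\in B$ the operator $c_{1}*$ has a simple eigenvalue of strictly largest real part, and that $s_{\cO_{X}}$ spans the line of flat sections with the smallest asymptotics as $z\to+0$. Then the rational structure of Theorem \ref{main} is a scalar multiple of the Gamma rational structure.
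\end{prop}

\begin{proof}
The eigenvalue stays simple and dominant near $q_{0}$, and the corresponding line of flat sections is parallel in $q$ \cite{GGI}. At a nearby point of $B^{\circ}$ this line is a step of the Stokes filtration, so it is rational. Hence $c\,s_{\cO_{X}}$ is rational for some $c\neq0$. Monodromy along loops in $B$ takes $s_{\cO_{X}}$ to the sections $s_{\mathcal L}$, for all line bundles $\mathcal L$. Their Chern characters span $H^{\rm ev}(X;\Q)$. So the sections $c\,s_{\mathcal L}$ span the whole rational structure.
\end{proof}

At $q_{0}=1$ the hypothesis is Gamma conjecture I \cite{GGI}. Golyshev and Zagier \cite{GZ} proved it for Fano threefolds of Picard rank one. Its behaviour as $q_{0}$ varies is studied in \cite{HKLS}.

Two hypotheses separate Theorem \ref{main} from the case of an arbitrary Fano manifold. The first is the existence of a Laurent mirror, which enters only through Theorem \ref{B-side}. It would be natural to replace the torus there by the mirror of a general log Calabi--Yau pair. The second is generation by divisors. It is what lets us place the whole quantum lattice inside the Brieskorn lattice, knowing only that the unit lies there. Without it one would need to control the Hodge level of the other cohomology classes.

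Finally, the positive structures obtained here provide global examples for the questions raised in \cite{DS} on Givental's cone and on quantization. We do not address those questions.

\end{document}
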